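# Which Axioms Can Explanations of Approval-Based Committees Satisfy Together?

Claude

*Autonomous unpublished manuscript*

## Abstract

An explanation rule takes an approval profile and a committee and returns a price system, which gives each voter a budget and records how it is spent. Boehmer, Kreisel, and Peters (2026) proposed eleven axioms for such rules and proved that their rule Continuous Phragmén satisfies all of them except monotonicity. We strengthen this theorem in two ways.

First, we give a rule with closed-form payments that satisfies the same ten axioms. It also satisfies a dominance requirement that they left open and that Continuous Phragmén violates, and its total payments are monotone. For $n$ voters, $m$ candidates, and $k$ winners, it needs $O(nm^2+n\log n)$ arithmetic operations, compared with their bound of $O(n^3m^2k^2)$.

Second, we determine exactly which sets of the eleven axioms are satisfiable. A set is unsatisfiable if and only if it contains monotonicity, 1-stability, budget-averaging, and at least one of symmetry and perfect-coverage-uniformity. Each of the four maximal satisfiable sets is attained by a residual-stable, polynomial-time rule.

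## 1 Introduction

Suppose a city has funded some projects, or a platform has picked a few comments to summarize a debate. Given the participants' approval ballots, one would like to know whose preferences account for the selection and who had little say in it. Boehmer, Kreisel, and Peters [3] propose to answer this with *price systems*. Every selected candidate costs one unit, which is paid by voters who approve it. A voter's budget, the sum of their payments and their unspent residual, measures their influence.

A committee usually admits many price systems, and [3] introduces eleven axioms to choose among them. Its main theorem states that Continuous Phragmén satisfies ten. The eleventh, *monotonicity*, says that withdrawing approval from a winner should not raise a voter's budget relative to other voters. It is shown there to conflict with the conjunction of 1-stability, budget-averaging, and perfect-coverage-uniformity. This leaves three questions:

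- (Q1) Can the ten axioms be combined with the dominance requirement left open in [3, Appendix B.2], under which a voter who approves more never pays more for a shared winner?
- (Q2) How many of the other axioms can a monotone rule satisfy?
- (Q3) Is the known conflict the only one?

We answer all three.

- **A stronger guarantee (Section 4.1).** Our rule Discounted Split satisfies the ten axioms, dominance, and monotonicity of total payments. It also has a better running-time bound than Continuous Phragmén.
- **Monotone rules (Sections 4.2 and 4.3).** Monotonicity is compatible with all other axioms except budget-averaging. It is also compatible with all other axioms once 1-stability is weakened to residual stability. Finally, one can keep both of these and give up symmetry and perfect-coverage-uniformity.
- **A complete classification (Sections 3.4 and 4.4).** There is exactly one further minimal conflict: monotonicity, 1-stability, budget-averaging, and symmetry.

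**Related Work.** Price systems and laminar profiles go back to Peters and Skowron [6], and Peters et al. [7] study stable price systems; see [5] for background. Recently, Becker, Greger, and Peters [2] used payment systems to prove that the core is non-empty, and Dong and Peters [4] studied a monotonicity axiom for proportionality notions. These works ask whether a committee is proportional, whereas an explanation rule must handle every committee. We know of no results on the joint satisfiability of the eleven axioms beyond [3].

We reuse several ideas. Our procedure Fill is the residual phase of [3] with an adjustable stopping level. Splitting costs in proportion to voter weights is suggested, with different weights and without analysis, as Weighted Split in [3, Appendix C]. The rule in Section 4.3 builds on serial dictatorship and on averaging over priority orders, as in random serial dictatorship [1].

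## 2 Preliminaries and Explanation Systems

### 2.1 General Definitions

An *instance* $(A,W)$ consists of a set $V$ of $n$ voters, a set $C$ of $m$ candidates, approval sets $A_i\subseteq C$, and a committee $W\subseteq C$ of size $k\ge1$. Members of $W$ are *winners*, and the other candidates are *losers*. We write $V[c]$ for the set of supporters of $c$ and call $|V[c]|$ its *score*. Candidates of maximum score are *approval winners*. As in [3], all sets $A_i$ and $V[c]$ are non-empty.

Let $\mathcal T=\{V[d]: d\notin W\}$ be the family of distinct *loser sets*. Let $\tau_i$ be the number of loser sets containing $i$. If $W\ne C$, let $D$ be the largest size of a loser set.

An *automorphism* of $A$ is a pair of permutations $(\sigma,\pi)$ of $V$ and $C$ with $A_{\sigma(i)}=\pi(A_i)$ for all $i$. It is an automorphism of $(A,W)$ if also $\pi(W)=W$.

A profile is *laminar* if it can be built from profiles in which all voters agree, using two operations. The first adds a candidate approved by all voters of the current profile. The second, a *split*, concatenates profiles on disjoint voter sets $V_1,V_2$ and disjoint candidate sets $C_1,C_2$. By induction, any two supporter sets in a laminar profile are nested or disjoint.

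### 2.2 Price Systems and Explanation Rules

A *price system* consists of payments $p(i,c)\ge0$ for $i\in V$ and $c\in W$, and residuals $r_i\ge0$. Voters pay only for winners they approve, and each winner receives exactly $1$. Voter $i$ has *total payment* $p_i=\sum_c p(i,c)$ and *budget* $b_i=p_i+r_i$. The system is *uniform* if all budgets are equal. Payments are *equally split* if $p(i,c)=1/|V[c]|$ for all $c\in W$ and $i\in V[c]$.

Write $r(S)=\sum_{i\in S}r_i$. For each loser $d$ and winner $c$, consider the constraints

$$r(V[d])\le 1, \tag{$R_d$}$$

$$r(V[d]\setminus V[c])+\sum_{i\in V[d]\cap V[c]}p(i,c)\le 1. \tag{$S_{d,c}$}$$

A system is *residual-stable* if it satisfies every $(R_d)$. If all residuals are zero, both families of constraints hold. A voter is *blocked* if their residual occurs in a tight constraint.

An *explanation rule* assigns price systems to instances. Our rules return exactly one system per instance, as the definition of monotonicity requires.

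## 3 Axioms

Axioms 1–11 are those of [3]. The recursive definitions in Axioms 7 and 10 are stated in unfolded form.

### 3.1 Structural Coherence

**Axiom 1 (Equal treatment of equals).** Voters with the same approval set have the same payments and the same residual.

**Axiom 2 (Symmetry).** Every automorphism $(\sigma,\pi)$ of $(A,W)$ satisfies $p(\sigma(i),\pi(c))=p(i,c)$ and $r_{\sigma(i)}=r_i$.

**Axiom 3 (Laminar-coherence).** On laminar profiles, payments are equally split, and voters with the same approval set have the same residual.

Axiom 2 implies Axiom 1, since swapping two identical voters is an automorphism.

### 3.2 Faithful Representation of Influence

**Axiom 4 (1-stability).** All constraints $(R_d)$ and $(S_{d,c})$ hold.

**Axiom 5 (Single-winner-payment-responsiveness).** Let $W=\{c\}$, where $c$ is not an approval winner, and let $i,j\in V[c]$. If $j$ approves an approval winner and $i$ does not, then $p(i,c)>p(j,c)$.

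**Axiom 6 (Budget-averaging).** If $b_i<k/n$, then raising $r_i$ by any positive amount gives a system that is not 1-stable.

For a 1-stable system, Axiom 6 says that every voter with budget below $k/n$ is blocked.

A *deletion by $i$* removes $i$'s approval of a winner that has at least two supporters. Primes denote quantities after the deletion.

**Axiom 11 (Monotonicity).** For every deletion by $i$ and every $j\ne i$, $b_j>b_i$ implies $b'_j>b'_i$, and $b_j=b_i$ implies $b'_j\ge b'_i$.

It is sufficient that $b'_i-b'_j\le b_i-b_j$. A deletion does not change $V$, $C$, $W$, or the supporters of any loser. We call this data the *frame* of the instance. Monotonicity can be checked separately for each frame.

We consider two further properties. *Payment-dominance* is the requirement from [3, Appendix B.2]: if $A_i\subseteq A_j$ and $c\in A_i\cap W$, then $p(i,c)\ge p(j,c)$. An example there shows that Continuous Phragmén violates it. *Payment-monotonicity* is Axiom 11 with total payments in place of budgets.

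### 3.3 Alignment with Proportionality

**Axiom 7 (Laminar-proportional-uniformity).** The system is uniform if $W$ is *laminar proportional*. This means that the profile is laminar and has a construction in which every split satisfies $|W\cap C_1|/|V_1|=|W\cap C_2|/|V_2|$.

**Axiom 8 (Perfect-coverage-uniformity).** The system is uniform if $W$ provides *perfect coverage*. This means that every voter approves exactly one winner and no loser has a higher score than any winner.

**Axiom 9 (Perfect-symmetry-uniformity).** The system is uniform if the instance is *perfectly symmetric*. This means that any candidate can be mapped to any other by an automorphism of $A$, and that $W$ contains equally many candidates of each type. A *type* is a maximal set of candidates with the same supporters.

**Axiom 10 (1-unproportional-responsiveness).** The system is not uniform if the profile is laminar and some construction has a split in which all of $V_1$ approves a common loser and
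$$|W\cap C_1|+1<|W\cap C_2|\cdot|V_1|/|V_2|.$$

Axiom 10 implies the variants with parameter $\Delta\ge1$ in [3]. The next lemma is also from [3]; we include its short proof.

**Lemma 3.1.** Let the profile be laminar and the payments equally split.

(a) If $W$ is laminar proportional, then $p_i=k/n$ for all $i$.

(b) If the system is residual-stable, it satisfies Axiom 10.

*Proof.* Part (a) follows by induction on the construction. A unanimous winner adds the same amount to every total payment, and the two sides of a split have the same number of winners per voter.

For (b), take a split as in Axiom 10 and suppose all budgets equal $b$. All voters in $V_1\cup V_2$ pay the same amount $\gamma$ for winners outside $C_1\cup C_2$. Hence $b\ge\gamma+|W\cap C_2|/|V_2|$, and so $r(V_1)=|V_1|(b-\gamma)-|W\cap C_1|>1$. This contradicts residual stability. ∎

Call an instance with $W\ne C$ *regular* if:

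- the loser sets cover $V$ and all have size $D$;
- $Z=\sum_{i\in T}1/\tau_i$ is the same for all $T\in\mathcal T$;
- the supporter sets of the winners are the loser sets, each occurring $\ell=k/|\mathcal T|$ times.

**Lemma 3.2.** Every perfectly symmetric instance with $W\neq C$ is regular. In a regular instance, the payments $p(i,c)=1/(\tau_iZ)$ for $i\in V[c]$ give $p_i=k/n$ for all $i$. If moreover $D\le n/k$, then $W$ provides perfect coverage and $D=n/k$.

*Proof.* Automorphisms of $A$ map types bijectively to types. They preserve scores and the number of types a voter approves. So in a perfectly symmetric instance all types have equally many candidates, hence equally many losers, and this number is positive. The three conditions follow.

In a regular instance, voter $i$ approves $\ell\tau_i$ winners and so pays $\ell/Z$ in total. This does not depend on $i$ and therefore equals $k/n$. If $D\le n/k$, then $n\le|\mathcal T|D\le kD\le n$. Thus $\mathcal T$ is a partition of $V$ and $\ell=1$. ∎

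### 3.4 Incompatibilities

**Proposition 3.3** ([3, Appendix B.1])**.** No rule satisfies monotonicity, 1-stability, budget-averaging, and perfect-coverage-uniformity.

We find a second conflict, which involves no proportionality axiom.

**Theorem 3.4.** No rule satisfies monotonicity, 1-stability, budget-averaging, and symmetry.

*Proof.* There are nine voters: four disjoint pairs $P_1,\dots,P_4$ and a voter $z$. Let $U=P_1\cup P_2\cup P_3$. The winners are $c_1,\dots,c_4$ with $V[c_t]=P_t$, together with three candidates approved only by $z$. So $k/n=7/9$. There is one loser for each of the following supporter sets:

- each triple that contains one voter from each of $P_1,P_2,P_3$;
- each pair $\{v,j\}$ with $v\in U$ and $j\in P_4$.

Fix $i\in P_1$ and $j\in P_4$, and suppose a rule satisfies all four axioms.

*Before the deletion.* Swapping the voters of any $P_t$ extends to an automorphism, and so does permuting $P_1,P_2,P_3$. Hence each member of $P_t$ pays $1/2$ for $c_t$, and all voters in $U$ have the same residual $\rho$. The constraint for a triple and $c_1$ reads $2\rho+1/2\le1$. So $\rho\le 1/4$ and $b_i\le3/4$.

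Every constraint containing $r_j$ has exactly one other term, which is at most $1/2$. So $j$ can be blocked only if $r_j\ge1/2$, that is, $b_j\ge1$. Budget-averaging gives $b_j\ge7/9>b_i$.

*After $i$ deletes $c_1$.* The other voter $x\in P_1$ now pays $1$ for $c_1$. Every voter in $P_2\cup P_3\cup P_4$ shares a loser with $x$ and does not approve $c_1$, so has residual zero. The swaps inside $P_2,P_3,P_4$ are still automorphisms, so these voters still pay $1/2$. Thus $b'_j=1/2$.

No loser is approved by both $i$ and $x$. In any constraint containing $r'_i$, the other terms therefore sum to at most $1/2$. So $i$ can be blocked only if $r'_i\ge 1/2$, and budget-averaging gives $b'_i\ge1/2=b'_j$. This contradicts monotonicity. ∎

## 4 Algorithms

We present four rules, summarized in Table 1. Their guarantees are proved in Appendix A.

| Rule | Sym. | 1-Stab. | Budget-Avg. | Perf. Cov. | Mon. | Dominance |
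|---|:-:|:-:|:-:|:-:|:-:|:-:|
| Continuous Phragmén [3] | ✓ | ✓ | ✓ | ✓ | – | – |
| Discounted Split | ✓ | ✓ | ✓ | ✓ | – | ✓ |
| Monotone Split | ✓ | ✓ | – | ✓ | ✓ | ✓ |
| Relaxed Split | ✓ | – | ✓ | ✓ | ✓ | ✓ |
| Priority Split | – | ✓ | ✓ | – | ✓ | – |

*Table 1: Guarantees of the rules. All are residual-stable and satisfy Axioms 1, 3, 5, 7, 9, and 10.*

### 4.1 Discounted Split

The idea is that a voter with several strong alternatives outside the committee is less responsible for the winners and should pay less for them.

**Payments.** Call a loser set *large* if it has more than $n/k$ members. Let $t_i$ be the number of inclusion-maximal large loser sets containing $i$, and let $s_i$ be the highest score of a candidate in $A_i$. Define

$$w_i=\begin{cases}1/\max(1,t_i)&\text{if }k\ge2,\\ 1/(n^2+s_i)&\text{if }k=1,\end{cases}\qquad p(i,c)=\frac{w_i}{\sum_{j\in V[c]}w_j}\quad\text{for } i\in V[c].$$

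We call these the *discounted payments*. For $k\ge2$, the weights depend only on the frame, which is the source of monotonicity. For $k=1$, no loser set is large, so a slight discount by score is used.

**Residuals.** The procedure Fill$(\theta)$ starts with zero residuals and raises a level $\lambda$ continuously from $0$ to $\theta$. A voter is *active* while $p_i\le\lambda$ and they are not blocked. The residual of each active voter grows at unit rate.

*Discounted Split* takes the discounted payments and runs Fill$(\theta)$, with $\theta=\max_ip_i$ if $k\ge2$ and $\theta=1/n$ if $k=1$.

**Example 4.1.** In the brick-wall instance of [3], two voters approve $\{c_1,c_3,c_5\}$, two approve $\{c_2,c_4,c_6\}$, and a fifth approves everything. The committee is $\{c_1,\dots,c_4\}$. Both loser sets are large, so the fifth voter has weight $1/2$ and the others have weight $1$. Each winner is paid in shares $2/5,2/5,1/5$, and every budget is $4/5$.

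**Theorem 4.2.** Discounted Split satisfies Axioms 1–10, payment-dominance, and payment-monotonicity. On frames with $k=1$ or $W=C$, it is also monotone. It can be computed with $O(nm^2+n\log n)$ arithmetic operations on numbers of polynomial length.

### 4.2 Two Symmetric Monotone Rules

The next two rules keep the discounted payments and change only the residuals.

**Monotone Split.** If $k=1$ or $W=C$, use Discounted Split. Otherwise, call an instance *exceptional* if:

- $D\le n/k$ and every winner has score at least $D$;
- every voter approves a winner, and at most one voter approves several.

On non-exceptional instances, all residuals are zero. If the instance is exceptional and a voter $h$ approves several winners, set $r_h=1/D$ and all other residuals to zero. In the remaining case $W$ provides perfect coverage, and we use Discounted Split.

**Theorem 4.3.** Monotone Split satisfies payment-dominance and all eleven axioms except budget-averaging.

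Call a frame *nested* if any two loser sets are nested or disjoint. Its maximal loser sets are then disjoint, and we call them *blocks*. Every laminar profile has a nested frame.

**Relaxed Split.** If $W=C$, use Discounted Split. If $k=1$, set $b_i=\max(p_i,1/n)$. Otherwise there are three cases.

1. If $D\le n/k$, set $b_i=\max(p_i,1/D)$.
2. If $D>n/k$ and the frame is nested, define $N_B(\lambda)=\sum_{j\in B}\max(0,\lambda-p_j)$ for each block $B$. Let $\lambda_B$ be the largest $\lambda\le k/n$ with $N_B(\lambda)\le1$. Set $b_i=\max(p_i,\lambda_B)$ for $i\in B$, and $b_i=\max(p_i,k/n)$ for voters in no block.
3. Otherwise, raise all residuals from zero at a common rate. Freeze a residual when it reaches $k$ or occurs in a tight constraint $(R_d)$.

**Theorem 4.4.** Relaxed Split is residual-stable and satisfies payment-dominance and all eleven axioms except 1-stability. Moreover, every voter with $b_i<k/n$ occurs in a tight constraint $(R_d)$.

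The last statement means that budget-averaging holds even when it is defined with respect to residual stability.

### 4.3 Priority Split

By Theorem 3.4, a rule that is monotone, 1-stable, and budget-averaging must break symmetry. *Priority Split* does so by ordering voters. If $k=1$ or $W=C$, it agrees with Discounted Split. Otherwise it distinguishes two kinds of frames.

**Nested frames.** Treat each voter who approves no loser as an additional, *unconstrained* singleton block. Fix an order of the blocks in which all singletons come last. For a winner $c$, let $L(c)$ be the first block that meets $V[c]$.

- If $L(c)\not\subseteq V[c]$, call $c$ *internal* to $L(c)$. It is paid in equal shares by $L(c)\cap V[c]$.
- Otherwise, $c$ is paid in equal shares by the union of all blocks contained in $V[c]$.

A block is *quiet* if no winner is internal to it. Singletons are always quiet, and all members of a quiet block have the same total payment. Residuals are set as follows.

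- In a quiet block $B$, set $r_i=\min\{1/|B|,\max(0,k/n-p_i)\}$. For unconstrained blocks, omit the cap $1/|B|$.
- In any other block $B$, let $F(B)$ be the set of members who approve all winners internal to $B$. Each of them gets residual $1/|F(B)|$, and the other members get zero.

**Other frames.** The *surplus* of voter $i$ is $|A_i\cap W|-k\tau_i/|\mathcal T|$. Sort the voters by decreasing surplus, then by a fixed order on the sets $A_i\setminus W$, and then by a tie-breaking permutation. Voters who agree on the first two keys form a *group*. Two distinct voters are *neighbors* if they approve a common loser. Construct a system as follows.

1. Each winner is paid entirely by its first supporter.
2. A voter is *free* if they approve some loser and approve every winner paid for by a neighbor.
3. Scan the free voters in order. Give residual $1$ to each who has no earlier neighbor with residual $1$.
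4. Give residual $k$ to voters who approve no loser, and zero to all remaining voters.

The *base system* is the average of these systems over all tie-breaking permutations. Denote its budgets by $\beta_i$. The rule returns the base system, with two exceptions.

- On a regular instance, it returns the payments of Lemma 3.2 with zero residuals.
- An *$h$-extension* is obtained from a regular instance by letting a voter $h$ approve one or more additional winners. Here the rule keeps the payments of that regular instance. With $\mu$ the smallest positive payment and $\varepsilon=\mu/(n(k+2))$, it sets $r_h=\varepsilon(k+2)$ and $r_j=\varepsilon\beta_j$ for $j\ne h$.

The second exception is well defined. Voter $h$ is the only one with non-zero surplus, and removing $h$ from all winners of score $D+1$ recovers the regular instance.

**Theorem 4.5.** Priority Split satisfies all eleven axioms except symmetry and perfect-coverage-uniformity.

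### 4.4 The Classification

**Theorem 4.6.** A subset of Axioms 1–11 is satisfiable if and only if it contains neither of the following sets:

- {monotonicity, 1-stability, budget-averaging, symmetry};
- {monotonicity, 1-stability, budget-averaging, perfect-coverage-uniformity}.

Every satisfiable subset is satisfied by a residual-stable rule that runs in polynomial time.

*Proof.* The two sets are unsatisfiable by Theorem 3.4 and Proposition 3.3. Consider a subset containing neither. If it omits monotonicity, budget-averaging, or 1-stability, apply Theorem 4.2, 4.3, or 4.4, respectively. Otherwise it omits both symmetry and perfect-coverage-uniformity, and Theorem 4.5 applies.

For the running time, case 3 of Relaxed Split is computed like Fill, and Appendix A.4 gives the base system explicitly. All other steps are direct computations. ∎

## 5 Conclusion

The eleven axioms have exactly two minimal conflicts and four maximal satisfiable sets. For symmetric rules, the only choice is which of monotonicity, 1-stability, and budget-averaging to give up. Each choice can be realized with the same payments, and each is compatible with payment-dominance.

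We have not determined whether payment-dominance can be added to the fourth maximal set, the one without symmetry. Our monotone rules were designed to establish satisfiability and rely on case distinctions. It would be useful to find simpler ones, and to compare Discounted Split with Continuous Phragmén on real elections.

## A Proofs for Section 4

### A.1 Discounted Split

**Lemma A.1.** The discounted payments have the following properties.

(a) They are invariant under automorphisms of $(A,W)$ and satisfy Axiom 5 and payment-dominance.

(b) They are equally split on laminar profiles and under perfect coverage.

(c) They give $p_i=k/n$ for all $i$ if $W$ is laminar proportional or the instance is regular.

(d) If $k\ge2$ and $i$ deletes $c$, then $p_i$ falls by $\delta=p(i,c)>0$. The other total payments weakly rise, by $\delta$ in sum.

(e) If $W=\{c\}$ and $V[c]\ne V$, every supporter of $c$ pays more than $1/n$.

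*Proof.* (a) Invariance is immediate. In Axiom 5 we have $s_i<s_j$, so $w_i>w_j$. If $A_i\subseteq A_j$, then $t_i\le t_j$ and $s_i\le s_j$, so $w_i\ge w_j$.

(b) In a laminar profile, the maximal large loser sets are disjoint, so $t_i\le1$. Also, all supporters of a winner $c$ approve the same candidates of score at least $|V[c]|$, so they have the same $s_i$. Under perfect coverage, the smallest winner score is at most $n/k$, so no loser set is large. If in addition $k=1$, then $s_i=n$ for all $i$.

(c) For laminar proportional committees, use (b) and Lemma 3.1. For a regular instance with $D>n/k$, we have $k\ge2$ and $t_i=\tau_i$, so Lemma 3.2 applies. If $D\le n/k$, then Lemma 3.2 and (b) give $p_i=1/D=k/n$.

(d) The weights are unchanged, so only the payments for $c$ change.

(e) There are at most $n-1$ supporters, with weights between $1/(n^2+n)$ and $1/(n^2+1)$. Each therefore pays at least $(n^2+1)/(n(n^2-1))>1/n$. ∎

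**Lemma A.2.** The output of Fill$(\theta)$ is 1-stable, satisfies $b_i\le\max(p_i,\theta)$, and blocks every voter with $b_i<\theta$. If the budgets $\max(p_i,\theta)$ give a 1-stable system, then Fill$(\theta)$ returns it.

*Proof.* No residual in a tight constraint grows, so the system stays 1-stable and blocked voters stay blocked. An unblocked voter has budget $\max(p_i,\lambda)$ at level $\lambda$. This proves the first sentence.

Let $r^*_i=\max(0,\theta-p_i)$, so that the output satisfies $r\le r^*$ coordinatewise. If $r_i<r^*_i$, then $b_i<\theta$, so $r_i$ occurs in a tight constraint. That constraint is violated by $r^*$. ∎

*Proof of Theorem 4.2.*

**Axioms 1–6, Axiom 10, and dominance.** Fill makes no choices, so it commutes with automorphisms. With Lemma A.1(a) and (b), this gives Axioms 1–3, Axiom 5, and dominance. Since $\theta\ge k/n$, Lemma A.2 gives Axioms 4 and 6. Axiom 10 follows from Lemma 3.1.

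**Uniformity.** If $W=C$, there are no constraints and every budget equals $\theta$. (For $k=1$, the only candidate is then approved by everyone.) If all total payments equal $k/n$, then $\theta=k/n$ and all residuals are zero. With Lemmas 3.2 and A.1(c), these two facts give Axioms 7 and 9.

Under perfect coverage, let $q$ be the smallest winner score. Payments are equally split, so $\theta=1/q$. If every budget is set to $\theta$, each constraint has at most $q$ terms, and each term is at most $1/q$. This system is 1-stable, so Lemma A.2 gives Axiom 8.

**Monotonicity statements.** For $k\ge2$, payment-monotonicity follows from Lemma A.1(d). For $W=C$, budgets are always uniform and hence monotone.

Let $W=\{c\}$, and let $i$ delete $c$. If $j\notin V[c]$, then $b_j\le1/n<b_i$ by Lemma A.1(e), so there is nothing to check. If $j\in V[c]\setminus\{i\}$, then $b'_j>1/n\ge b'_i$. The same inequalities hold for total payments.

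**Running time.** Pairwise inclusion tests give the weights in $O(nm^2)$ operations. For Fill, sort the values $p_i$. For each of the $O(mk)$ constraints, maintain its slack and its number of active residuals. Each voter becomes active at most once and stops at most once, so there are at most $2n$ events. Finding and processing an event costs $O(mk)$. In addition, each constraint is scanned once when it becomes tight. Fill therefore takes $O(nmk+n\log n)$ operations.

Each new level is obtained from an integer combination of $1$, payments, and earlier levels by dividing by an integer at most $n$. So all numbers have polynomial length. ∎

### A.2 Monotone Split

*Proof of Theorem 4.3.* By Theorem 4.2, we may assume $k\ge2$ and $W\ne C$. In an exceptional instance no loser set is large, so payments are equally split and each is at most $1/D$. If the voter $h$ exists, then $b_h>1/D\ge b_j$ for all $j\ne h$.

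**1-stability.** Only instances with a voter $h$ need checking. There, each constraint has at most $D$ terms, and each term is at most $1/D$.

**Axioms 1–3, 5, 10, and dominance.** Every automorphism fixes $h$, so these follow from Lemmas A.1 and 3.1.

**Uniformity.** Instances with perfect coverage are exceptional and are handled by Discounted Split. This gives Axiom 8. For Axioms 7 and 9, all total payments are equal by Lemma A.1(c), so it suffices to show that $h$ does not exist.

A regular instance has $D>n/k$ or perfect coverage, so it has no voter $h$. In a laminar profile, two winners approved by $h$ have nested supporter sets. The smaller set is $\{h\}$, since nobody else approves two winners. Then $p_h>1\ge p_j$ for all $j\ne h$. As $n\ge kD\ge2$, the total payments are not all equal.

**Monotonicity.** Consider a deletion by $i$.

Suppose the original instance is exceptional. If $i=h$, then $i$ has the strictly largest budget and there is nothing to check. Otherwise $i$ loses their only winner, and the new instance is not exceptional. Then $b'_i=0<b'_j$ for all $j\ne i$.

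Suppose the original instance is not exceptional, so all its residuals are zero. We claim that $r'_i=0$. This is clear unless the new instance is exceptional. In that case, the original instance can fail to be exceptional only because two voters approve several winners. So the new instance has a voter $h\ne i$, and again $r'_i=0$. Lemma A.1(d) now gives $b'_i<b_i$ and $b'_j\ge b_j$ for all $j\ne i$. ∎

### A.3 Relaxed Split

*Proof of Theorem 4.4.* The case $W=C$ follows from Theorem 4.2, so let $W\ne C$.

**Residual stability and budget-averaging.** For $k=1$ and in case 1, every residual is at most $1/D$ and every budget is at least $k/n$. In case 2, each loser set lies in a block, and each block has total residual at most $1$. If a member of $B$ has budget below $k/n$, then $\lambda_B<k/n$, so $r(B)=1$. In case 3, the claims hold by construction.

**Axioms 1–3, 5, 10, and dominance.** The residuals are invariant under automorphisms, so these follow from Lemmas A.1 and 3.1.

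**Uniformity.** For $k=1$ and in cases 1 and 2, equal total payments give equal budgets. In case 3 the profile is not laminar, and in a regular instance all residuals freeze at $1/D$. This gives Axioms 7 and 9. Perfect coverage occurs only for $k=1$, where all total payments are equal, or in case 1, where all budgets equal $1/D$.

**Monotonicity.** For $k=1$, the argument of Theorem 4.2 applies unchanged. In cases 1 and 3, Lemma A.1(d) shows that the budget of the deleting voter weakly falls and all others weakly rise. (In case 3, the residuals depend only on the frame.) The same holds in case 2 if the deleting voter is in no block, since higher payments can only raise the levels $\lambda_B$.

It remains to consider case 2 when $i\in B$ deletes a winner for which they paid $\delta$. We claim that
$$\lambda_B-\delta\le\lambda'_B\le b_i.$$
No total payment falls by more than $\delta$. So $N'_B(\lambda_B-\delta)\le N_B(\lambda_B)\le1$, which gives the lower bound.

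The upper bound is clear if $\lambda_B=k/n$. Otherwise $N_B(b_i)\ge N_B(\lambda_B)=1$. At $\lambda=b_i\geq p_i$, the deletion raises $i$'s term by $\delta$ and lowers the other terms by at most $\delta$ in sum. So $N'_B(b_i)\ge1$. Since $N'_B$ is strictly increasing wherever it is positive, $\lambda'_B\le b_i$.

Thus $b'_i\le b_i$. The budgets of voters outside $B$, and of voters $j\in B\setminus\{i\}$ with $b_j=p_j$, do not fall. Any other $j\in B\setminus\{i\}$ has $b_j=\lambda_B\le b_i$, and only equality needs checking. In that case $p'_i\le\lambda_B-\delta\le\lambda'_B$, so $b'_i=\lambda'_B\le b'_j$. ∎

### A.4 Priority Split

We prove Theorem 4.5 separately for the two kinds of frames. By Theorem 4.2, we may assume $k\ge2$ and $W\ne C$, so Axiom 5 is vacuous.

#### Nested frames

**Equal treatment.** Two identical voters lie in the same block or are both unconstrained. In either case they have the same payments and residual.

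**1-stability.** Every loser set is contained in a block that is itself a loser set. It suffices to check the constraints for such blocks $B$. We have $r(B)\le1$. For a winner $c$, there are three cases.

- If $c$ is internal to $B$, then $r(B\setminus V[c])=0$.
- If $B\subseteq V[c]$, no residual occurs in the constraint.
- Otherwise, $B$ pays nothing for $c$.

In each case the constraint holds.

**Budget-averaging.** In a quiet block, either all budgets are at least $k/n$, or the block is a loser set with $r(B)=1$. In any other block with $F(B)\ne\emptyset$, we also have $r(B)=1$. If $F(B)=\emptyset$, each member fails to approve some winner internal to $B$. The constraint for $B$ and that winner is tight and contains the member's residual.

**Axioms 3, 7, 9, and 10.** In a laminar profile, each set $V[c]$ is a union of blocks or lies inside one block. Payments are therefore equally split, which gives Axioms 3 and 10.

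Now suppose that the profile is laminar and all total payments equal $k/n$. Quiet blocks then get no residual. Suppose a non-quiet block $B$ has a voter $i\in F(B)$. Choose a winner $c$ internal to $B$ and a voter $j\in B\setminus V[c]$. Each winner approved by $j$ is internal to $B$ or approved by all of $B$, so $i$ approves it too. Since $i$ also pays for $c$, we get $p_i>p_j$, a contradiction. Hence all residuals are zero and the system is uniform.

By Lemma 3.1, this gives Axiom 7. In a regular instance with a nested frame, the loser sets partition $V$. The profile is then laminar and equal splitting gives total payments $k/n$, so Axiom 9 follows as well.

**Monotonicity.** Let $i\in B$ delete $c$, and let $\delta=p(i,c)$. Only the payments for $c$ change. As long as the winners internal to a block and their supporters in that block stay the same, each member's budget is a nondecreasing, 1-Lipschitz function of their total payment. We distinguish four cases.

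*Case 1: $B\ne L(c)$.* The internal winners and the sets $F(\cdot)$ are unchanged. If $\delta=0$, nothing changes. Otherwise every member of $B$ pays $\delta$ less, and all other voters pay weakly more. Differences between budgets within $B$ are unchanged. The budget of $i$ weakly falls, and budgets outside $B$ weakly rise.

*Case 2: $B=L(c)=\{i\}$.* Singletons come last, so every block meeting $V[c]$ is a singleton. Thus $c$ is not internal and is equally split, both before and after the deletion. The budget of $i$ weakly falls, and all others weakly rise.

*Case 3: $B=L(c)$ and another member of $B$ approves $c$.* After the deletion, $c$ is internal to $B$ and $r'_i=0$. So $b'_i\le b_i-\delta$. Every voter who paid for $c$ paid $\delta$, so budgets outside $B$ fall by at most $\delta$.

The other members of $B$ pay weakly more, and their residuals do not fall. Indeed, if $B$ was quiet, then $B\subseteq V[c]$, and each of them now gets $1/(|B|-1)$. If $B$ was not quiet, then $F'(B)=F(B)\setminus\{i\}$.

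*Case 4: $B=L(c)$, $|B|\ge2$, and $B\cap V[c]=\{i\}$.* Here $c$ is internal to $B$, $\delta=1$, and $F(B)\subseteq\{i\}$. If $i\in F(B)$, then $r_i=1\ge r'_i$. Otherwise $i$ fails to approve another winner internal to $B$, so $r'_i=0$. In both situations $b'_i\le b_i-1$.

No other total payment falls. Hence the budgets of unconstrained voters do not fall. All other budgets fall by at most $1$, because their residuals are at most $1$.

In every case, $b'_i-b'_j\le b_i-b_j$ for all $j$.

#### Other frames

No profile with such a frame is laminar, so Axioms 3, 7, and 10 are vacuous. Also, $D\ge2$. We first analyze the base system.

**1-stability of the base system.** Fix a tie-breaking permutation. The supporters of a loser $d$ are pairwise neighbors, so $r(V[d])\le1$. If a winner $c$ is paid for by a member of $V[d]$, then no voter in $V[d]\setminus V[c]$ is free, and these voters have residual zero. Otherwise, $V[d]$ pays nothing for $c$. So $(S_{d,c})$ holds in both cases. The constraints are linear, so the average is 1-stable too.

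**Equal treatment and budget-averaging of the base system.** The members of a group are consecutive in the order and approve the same losers. So the following do not depend on the tie-breaking: the group that pays for each winner, the set of free voters, and the groups that receive a unit of residual.

In the average, each winner is therefore split equally among its supporters in the first group that contains one. Each unit of residual is split equally among the free members of its group. This description gives equal treatment of equals and polynomial-time computability.

A voter who approves no loser has budget at least $k$. Any other voter who is not free occurs in a constraint $(S_{d,c})$ in which $V[d]$ pays the whole price of $c$. A free voter approves a loser $d$ with $r(V[d])=1$. In both cases, the same constraint is tight for every tie-breaking, and hence in the average.

**Monotonicity of the base system.** Fix a tie-breaking permutation and a deletion by $i$. Voter $i$ moves weakly later in the order, and the other voters keep their relative order. So $i$ pays for no new winner, and no other total payment falls. Each residual is either constantly $k$ or lies in $\{0,1\}$. Hence no other budget falls by more than $1$. We show that either $i$'s budget falls by at least $1$ or no budget changes.

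Suppose $i$ stops paying for some winner. It suffices to show $r'_i\le r_i$, which is clear if $i$ approves no loser. If $i$ was free, then all of $i$'s free neighbors approved that winner and so came after $i$. Thus $r_i=1$. If $i$ was not free, then a neighbor paid for a winner outside $A_i$. That winner keeps its payer, so $r'_i=0$.

Suppose instead that no payment changes. Then the set of free voters is unchanged or loses only $i$. Let $I$ and $I'$ be the sets of free voters with residual $1$ before and after the deletion. By induction along the order, $I$ is the unique set of pairwise non-neighboring free voters such that every other free voter has an earlier neighbor in it. The same holds for $I'$ after the deletion.

- If $i\notin I$, then $I$ still has this property after the deletion, so $I'=I$.
- If $i\in I'$, then $I'$ already had this property before the deletion, so $I=I'$.
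- Otherwise $i\in I\setminus I'$, and $i$'s budget falls by $1$.

Averaging over the permutations gives
$$\beta'_i-\beta'_j\le\beta_i-\beta_j\qquad\text{for all }j.\tag{1}$$

**The two exceptions.** Regular instances get a uniform system, which gives Axiom 9 by Lemma 3.2. In both exceptions, all budgets are at least $k/n$, so budget-averaging holds. Equal treatment holds as well, since no voter is identical to $h$.

For 1-stability, only $h$-extensions need checking. Every voter approves a loser, so $\beta_j\le k+1$ and the total residual is at most $\mu\le1$. This gives $(R_d)$. Let $T$ be the supporter set of a winner $c$ in the underlying regular instance. If $V[d]=T$, no residual occurs in $(S_{d,c})$. Otherwise $T\not\subseteq V[d]$, as both sets have size $D$. So $V[d]$ pays at most $1-\mu$ for $c$, and $(S_{d,c})$ holds.

In an $h$-extension, $h$ has the strictly largest budget, and the other voters are ordered as by $\beta$.

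**Monotonicity of the rule.** Let $i$ delete $c$, turning the instance $X$ into $X'$.

*Case 1: $X$ is an $i$-extension.* Voter $i$ has the strictly largest budget, so there is nothing to check.

*Case 2: $X$ is regular.* In $X'$, voter $i$ is the only one with negative surplus. So the base system is used and $i$ comes last. Since $D\ge2$, voter $i$ pays nothing. A neighbor of $i$ pays for $c$, so $i$ is not free. Thus $b'_i=0$, which suffices because all budgets in $X$ are equal.

*Case 3: $X$ is an $h$-extension with $h\ne i$.* Again the base system is used in $X'$. Comparisons of $i$ with $j\ne h$ follow from (1). In $X'$, voter $h$ comes first and pays for at least two winners, while $i$ comes last and pays nothing. So $b'_h\ge2>1\ge b'_i$.

*Case 4: the base system is used in $X$.* Then $X'$ is neither regular nor an $i$-extension, since otherwise $X$ would be an $i$-extension. If the base system is used in $X'$, apply (1). If $X'$ is an $h$-extension with $h\ne i$, then $b'_h>b'_i$, and all other comparisons follow from (1).

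This completes the proof of Theorem 4.5. ∎
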